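# Optimal Dominant-Strategy Auction Design for Budgeted Buyers Is EXP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Myerson's auction is optimal, truthful in dominant strategies, and easy to run. Berzack, Oshman and Talgam-Cohen showed that it remains optimal under monotone buyer constraints that do not cap payments. They asked whether a comparable theory exists for budgets and return-on-investment (RoI) constraints.

We answer this question for dominant-strategy auctions. With **one item, independent private values and public budgets**, evaluating an optimal auction at a given bid profile is EXP-complete. This holds for revenue, welfare, consumer surplus and every linear tradeoff between them. Unconditionally, then, no efficiently computable rule describes the optimal auction. Even sampling the winner of an exponentially near-optimal auction is PSPACE-hard.

For ex-post RoI constraints, the answer depends on the objective. Revenue maximization is PSPACE-hard. For consumer surplus, we give an explicit virtual-value auction that is arbitrarily close to optimal among all randomized dominant-strategy auctions.

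## 1 Introduction

The sale of one item to buyers with independent values is the best understood problem in mechanism design. Myerson [17] maps each bid to an ironed virtual value and awards the item to the highest positive one. The resulting auction is dominant-strategy incentive compatible (DSIC), and the same recipe maximizes consumer surplus [13].

Berzack, Oshman and Talgam-Cohen [2] recently examined how much of this theory survives when buyers face hard constraints. For a seller who weakly prefers higher payments, they proved that Myerson-style auctions remain optimal under every *uncapped monotone* constraint. Their main open question is whether a comprehensive theory also exists for constraints that cap payments, across all seller objectives. They single out budgets and RoI constraints, with consumer surplus as the objective.

Caps change the problem because they make it worthwhile to divide the item. Suppose two buyers each have value 10 and budget 1. Selling to one of them earns 1, while selling each a half chance of winning earns 2. Once the item is shared, each buyer's share at a profile limits the other shares at that profile. Truthfulness, in turn, ties her share to her shares at other profiles. We show that these two kinds of links can carry out any exponential-time computation.

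**The general picture.** The table summarizes the single-item problem. Bold entries are proved here.

| Constraint and incentives | Revenue | Welfare, consumer surplus |
|---|---|---|
| No constraint | virtual values [17] | virtual values [13] |
| Budgets, Bayesian incentives | polynomial time [1, 4] | the same linear program |
| Budgets, DSIC | **EXP-complete** | **EXP-complete** |
| Ex-post RoI, DSIC | **PSPACE-hard** | **virtual values** |

### 1.1 Our Contributions

**Budgets.** An optimal DSIC auction solves a linear program with variables for every bid profile, so it can be found in exponential time. Our main result is a matching hardness theorem.

**Main Theorem 1** (informal; see Theorems 5.1 and 5.2). *Consider one item and buyers with independent values and public budgets. Fix any linear seller objective.*

1. *Deciding whether an optimal DSIC auction gives a specified buyer a positive chance of winning at a specified profile is EXP-complete, even with at most five values per buyer.*
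2. *It is PSPACE-hard to tell whether this chance is at least 0.9 or at most 0.1. This holds with at most three values per buyer, and for all auctions within an exponentially small error of the optimum.*

Both statements concern *every* optimal auction, so tie-breaking cannot avoid them. Since P ≠ EXP, the first needs no complexity assumption. It excludes any characterization that can be evaluated in polynomial time, whether it uses virtual values, ironing, Lagrange multipliers or clinching.

**RoI constraints.** Lv, Bei, Zheng and Wu [15] pose the revenue-optimal single-item auction for several ex-post RoI-constrained buyers as their foremost open problem. We show that it has no efficient solution unless P = PSPACE, whereas consumer surplus has a closed form.

**Main Theorem 2** (informal; see Theorems 6.2 and 6.3). *Consider one item and buyers with independent values and public ex-post RoI constraints.*

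1. *Evaluating a revenue-optimal DSIC auction is PSPACE-hard, even with at most four values per buyer.*
2. *For continuous priors and a seller who weakly prefers lower payments, a deterministic ironed-virtual-value auction approaches the optimum over all randomized DSIC auctions.*

Our hard instances have finite supports and use numbers with polynomially many bits. They do not rule out approximation schemes whose running time is polynomial in $1/\varepsilon$.

### 1.2 Our Technique: Buyers as Switches

Consider a revenue-maximizing seller and a buyer with budget 50. Her value is 100 with probability $10^{-4}$ and 101 otherwise. Fix the other bids. The seller can charge the whole budget for a share $1/2$, which both types buy. Alternatively, the seller can charge it for a share $50/101$, which only the high type buys.

Let $\mu_0$ and $\mu_1$ be the opportunity costs of supply at her low and high reports. The advantage of the first option is approximately

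$$0.005-0.00005\,\mu_0-0.00495\,\mu_1 .$$

So the choice depends almost entirely on congestion at the *high* report. Its effect, however, is almost entirely on supply at the *low* report, where she receives either $1/2$ or nothing. She reads a bit at one profile and writes it at another.

Now take many such buyers. Let $D(S)$ be the supply they release when exactly the buyers in $S$ report low. We arrange that optimal auctions obey the recursion

$$D(S)=\sum_{j\in S} b_j\cdot\mathbf 1\big[D(S\setminus\{j\})\le\theta_j\big],\tag{1}$$

with weights $b_j$ and thresholds $\theta_j$ of our choice. If all thresholds are zero, $j$ contributes exactly when deleting $j$ leads to a set at which nobody contributes. This is the definition of a winning move in a two-player game. Other thresholds let us program the rules of the game.

### 1.3 Related Work

**Budgets.** Optimal Bayesian auctions with budgets are characterized, under various assumptions, in [14, 16, 18, 3]. With finite supports and interim individual rationality they can be computed in polynomial time [1, 4]. For dominant strategies, clinching gives Pareto optimality [8], and constant-factor approximations are known [5]. Feng and Hartline [10] find the welfare-optimal DSIC auction for two uniform buyers with a common budget. Our results show that such exact solutions cannot extend to general instances.

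**RoI constraints.** Lv et al. [15] characterize truthfulness and solve the single-buyer revenue problem under decreasing marginal revenue. Lemma 6.1 is a version of their characterization that covers finite supports. Zhuang et al. [22] treat private RoI targets and, under regularity, approach the best deterministic revenue. The threshold shift in Theorem 6.3 comes from [2] and also appears in [22].

**Hardness of auction design.** Optimal auctions are #P-hard for one buyer and many items [6]. Optimal deterministic auctions are NP-hard for one item and correlated buyers [20]. Closest to our work, Liu, Liu and Wang [12] prove #P-hardness under DSIC for two items and many buyers. Their proof also uses a recursion on leftover supply across profiles, and it controls menus through a very high value, as we do in Section 6.1. To our knowledge, no hardness of evaluating the optimal auction was known for one item, independent one-dimensional types and public budgets.

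**Related techniques.** Section 4.2 uses a variant of the subset-sum game of Fearnley and Jurdziński [9]. Lemma 5.5 is a succinct, geometric counterpart of the P-completeness of linear programming [7] and of positive linear programming [21].

### 1.4 Paper Organization

Section 2 gives the model, and Section 3 outlines the proofs. Section 4 programs recursion (1). Section 5 treats budgets, and Section 6 treats RoI constraints. Section 7 lists open questions.

## 2 Our Model

### 2.1 Auction Preliminaries

**Auction settings.** There is one item, and buyer $i$ has an independently drawn value $v_i$. Except in Section 6.2, each distribution is an explicit finite list of positive rational values and probabilities.

An auction assigns allocations $x_i(\mathbf v)\ge0$ and payments $p_i(\mathbf v)\ge0$ to each profile, with $\sum_i x_i(\mathbf v)\le1$. An allocation can be read as a winning probability or as a share of a divisible item.

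**Constrained utility.** A buyer of value $v$ has utility $vx-p$ for an acceptable outcome $(x,p)$, and utility $-\infty$ otherwise. We consider two publicly known constraints.

- *Budget $B_i$:* the outcome is acceptable if $p\le B_i$.
- *Ex-post RoI target $\gamma_i\ge1$*, as in [15]: the outcome is acceptable if $\gamma_i p\le vx$.

All auctions are DSIC and ex-post individually rational (IR). That is, for all bids of the others, truthful bidding maximizes utility and makes it nonnegative. As in [2], utility is taken in expectation over the auction's lottery. Under budgets, random payments can be replaced by their means.

**Seller's objective.** A *linear objective* is $\mathbb E\sum_i(a v_ix_i+\rho p_i)$. Either $(a,\rho)=(0,1)$, which is revenue, or $a=1$ and $\rho$ is any rational. Welfare is $(1,0)$ and consumer surplus is $(1,-1)$. An auction is *$\varepsilon$-optimal* if its payoff is at least $\mathrm{OPT}-\varepsilon$.

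### 2.2 Menus and Supply Prices

Fixing $\mathbf v_{-i}$ gives a *line* of profiles. Buyer $i$'s outcomes along this line form her *menu*. An auction is a choice of a truthful, IR menu for every line, subject to the supply constraints. We impose no upper bound on the allocations within a single menu.

Given *prices* $\mu(\mathbf v)$, the *profit* of a menu is

$$\mathbb E_{v_i}\big[a v_ix_i+\rho p_i-\mu(\mathbf v)x_i\big].$$

A *best* menu maximizes profit. The *regret* of a menu is its shortfall from that maximum.

**Lemma 2.1.** *Suppose each buyer's menus form a polyhedron containing the empty menu. There are prices $\mu\ge0$ at which best menus exist on all lines and every auction satisfies*

$$\mathrm{OPT}-\text{payoff}=\mathbb E\Big[\mu(\mathbf v)\Big(1-\sum_ix_i(\mathbf v)\Big)\Big]+\sum_i\mathbb E_{\mathbf v_{-i}}\big[\text{regret of $i$'s menu}\big].\tag{2}$$

*Thus an optimal auction uses only best menus, and it exhausts supply wherever $\mu>0$.*

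*Proof.* Dualize the supply constraint at $\mathbf v$ with multiplier $\Pr[\mathbf v]\mu(\mathbf v)$. By strong duality, for a suitable $\mu$, OPT equals $\mathbb E[\mu]$ plus the sum of the buyers' expected maximum profits. The payoff of an auction equals $\mathbb E[\mu\sum_ix_i]$ plus the sum of its expected profits. Subtracting gives (2). ∎

## 3 Technical Overview

**Programming the recursion.** We build two gadgets from (1). A *tester* checks whether a number lies in a union of polynomially many intervals. A *latch* retains one bit of a computation and erases the rest. Together they evaluate any quantified Boolean formula. The formula may also read the reports of certain additional buyers, called *hosts*.

**From recursions to auctions.** We add *filler* buyers, who make the price at each profile approximately a step function of the leftover supply. Each switch then compares the leftover supply at a neighboring profile with its threshold. This gives PSPACE-hardness. The comparisons are strict, so (2) extends the result to near-optimal auctions.

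**From polynomial space to exponential time.** Recursion (1) has polynomial depth, so EXP-hardness needs another idea. We use the recursion to decide which host profiles have spare supply. On those profiles the hosts face a packing problem whose shape we control. Its unique perfect packing spells out an exponential-time computation, and every optimal auction must use that packing.

## 4 Switch Systems

This section is purely combinatorial. We write $S+j$ and $S-j$ for adding and deleting an element, and $b(S)=\sum_{j\in S}b_j$.

**Definition 1.** A *switch system* consists of:

- a set $N$ of *switches*, with integer weights $b_j\ge1$ and integer thresholds $\theta_j\ge0$;
- *hosts* $i=1,\dots,d$, with heights $k_i\in\{2,3\}$ and integer weights $w_i\ge1$ summing to $W$;
- two integer *cutoffs* $0\le\chi_3<\chi_2$.

A *state* is a pair $(S,h)$ with $S\subseteq N$ and $h_i\in\{0,\dots,k_i\}$. Put

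$$y_i=\mathbf 1[h_i\le1],\qquad y_i'=\mathbf 1[h_i=2\text{ and }k_i=3],$$

$$H_2(h)=\sum_iw_iy_i,\qquad H_3(h)=\sum_iw_i(y_i+y_i').$$

The bits $y_i,y'_i$ determine $\max\{h_i,1\}$.

**Definition 2.** A *run* assigns to each state a number $H(S,h)\in[0,W]$ and numbers $s_j(S,h)\in[0,1]$ for $j\in S$. Writing

$$D(S,h)=H(S,h)+\sum_{j\in S}b_js_j(S,h),$$

we require the following.

- **(R1)** $s_j(S,h)=1$ if $D(S-j,h)\le\theta_j$, and $s_j(S,h)=0$ if $D(S-j,h)\ge\theta_j+1$.
- **(R2)** If $D(S,h)\le\chi_3$ for all $h$, then $H(S,\cdot)=H_3$. If $\chi_3+1\le D(S,h)\le\chi_2$ for all $h$, then $H(S,\cdot)=H_2$.

Switch $j$ *fires* if $s_j=1$ and is *silent* if $s_j=0$. It *contributes* $b_js_j$, and the hosts contribute $H$. We omit $h$ when it is fixed. With no hosts, the only run is (1).

**Theorem 4.1.** *Given heights $k_1,\dots,k_d$ and a quantified Boolean formula $\Phi(y,y')$, one can compute in polynomial time a switch system and an integer $K\ge1$ with the following properties. All thresholds and cutoffs are at most $2K$. In every run, at every state $(N,h)$:*

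1. *one designated switch, of weight $3K$, fires;*
2. *another, of weight $K$, fires if $\Phi(y,y')$ is true and is silent otherwise;*
3. *all other switches are silent.*

### 4.1 Latches and Testers

For integers $0\le\tau<K$, a *$(K,\tau)$-latch* is a triple $L=\{g,g',g''\}$ with weights $3K,3K,K$ and thresholds $\tau,2K,2K$, respectively.

**Lemma 4.2.** *Let $S$ be disjoint from a $(K,\tau)$-latch $L$, with $b(S)+W<K$. At $S\cup L$:*

- *$g'$ fires, while $g$ and all $j\in S$ with $\theta_j<3K$ are silent;*
- *$g''$ fires if $D(S)\le\tau$, and is silent if $D(S)\ge\tau+1$.*

*Proof.* The hosts and the switches in $S$ always contribute less than $K$ in total. Hence $g'$ fires at $S+g'$ and $g''$ fires at $S+g''$, which gives

$$D(S+g')\ge3K,\qquad K\le D(S+g'')<2K.$$

It follows that $g$ is silent at $S+g+g''$, and that $g'$ fires at $S+g'+g''$. Therefore

$$D(S+g+g'')<2K,\qquad D(S+g'+g'')\ge3K.$$

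So at $S\cup L$, switch $g'$ fires and $g$ is silent. Applying this to $S-j$ gives $D((S-j)\cup L)\ge3K$, which silences $j$ whenever $\theta_j<3K$.

For the last claim, note that $g$ is silent at $S+g+g'$.

If $D(S)\le\tau$, then $g$ fires at $S+g$, so $g'$ is silent at $S+g+g'$. Then $D(S+g+g')<K$, and $g''$ fires at $S\cup L$.

If $D(S)\ge\tau+1$, then $g$ is silent at $S+g$, so $g'$ fires at $S+g+g'$. Then $D(S+g+g')\ge3K$, and $g''$ is silent at $S\cup L$. ∎

Let $z\ge0$ and $u\ge1$ be integers, and let $\mathcal T\subseteq\{0,\dots,u-1\}$. A *$(z,u,\mathcal T)$-tester* has one switch for each $\tau\in\{0,\dots,u-1\}$ such that exactly one of $\tau,\tau+1$ lies in $\mathcal T$. That switch has weight $u$ and threshold $z+\tau$. There are at most two switches per interval of $\mathcal T$.

**Lemma 4.3.** *Let $R$ be a $(z,u,\mathcal T)$-tester disjoint from $S$, and let $e\in\{0,\dots,u-1\}$. Suppose that $S$ and the hosts together contribute $z+e$ at $S\cup Q$, for every $Q\subseteq R$. Then $D(S\cup R)\ge z+u$ if $e\in\mathcal T$, and $D(S\cup R)=z+e$ otherwise.*

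*Proof.* Let $R^+$ consist of the switches of $R$ with threshold at least $z+e$. The other switches of $R$ are silent at every $S\cup Q$.

A switch $j\in Q\cap R^+$ fires if all of $Q-j$ is silent at $S\cup(Q-j)$. It is silent if some member of $Q-j$ fires there. By induction on $|Q|$, all of $Q\cap R^+$ fires when $|Q\cap R^+|$ is odd, and all of it is silent otherwise.

Finally, $|R^+|$ counts the changes of membership in $\mathcal T$ along $e,e+1,\dots,u$. Since $u\notin\mathcal T$, it is odd exactly when $e\in\mathcal T$. ∎

### 4.2 A Deletion Game

Write $\neg\Phi$ in prenex form with a 3-CNF matrix. Replace the free variables $y,y'$ by existential *copies*, and add two existential slack variables per clause. Order the variables as follows: copies of $y$, copies of $y'$, the original quantified variables, and the slack variables.

Insert dummy variables so that the resulting variables $z_1,\dots,z_T$ alternate quantifiers, starting and ending with $\exists$. Let $t_2<t_3<T$ be the positions of the last copies of $y$ and $y'$. When $d=0$, omit the conditions below that involve $t_2$ and $t_3$.

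The usual reduction to subset sum gives nonnegative integers $n_{t,0},n_{t,1},n^*$ such that the matrix holds exactly when some values of the slack variables give $\sum_tn_{t,z_t}=n^*$. It uses one decimal digit per clause, with target digit 3. Set

$$U=1+n^*+\sum_{t,\beta}n_{t,\beta},\qquad w_i=2^{i-1}U,\qquad M=2W+U.$$

Let $w(t)=w_i$ if $z_t$ is a copy of $y_i$ or $y_i'$, and let $w(t)=0$ otherwise. Create a set $X$ of switches $(t,\beta)$, for $1\le t\le T$ and $\beta\in\{0,1\}$, with weights

$$b_{t,\beta}=2^tM+\beta\,w(t)+n_{t,\beta}.$$

For $m\in\{2,3\}$, call $S\subseteq X$ *$m$-legal* if

$$b(X\setminus S)-H_m(h)\in\bigcup_{t=0}^T\Big((2^{t+1}-2)M+I_{m,t}\Big).\tag{3}$$

Here $I_{2,t_2}=I_{3,t_3}=[0,U)$ and $I_{3,T}=\{n^*\}$, while all other $I_{m,t}$ equal $(-M,M)$. A set is *legal* if it is both 2-legal and 3-legal. The set $X$ is legal.

Starting from $X$, two players alternately delete one switch, always leaving a legal set. A player with no move loses.

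**Lemma 4.4.** *The first player loses exactly when $\Phi(y,y')$ is true.*

*Proof.* The left side of (3) equals $M\sum_{(t,\beta)\notin S}2^t+r$, where $|r|<M$. So legality requires $2+\sum_{(t,\beta)\notin S}2^t$ to be a power of two. By induction, move $t$ must delete $(t,0)$ or $(t,1)$, which we read as choosing $z_t$. No move is possible after move $T$.

The only further restrictions arise at moves $t_2$, $t_3$ and $T$, all of which belong to the first player. The first says that the copies of $y$ are correct. Given this, the second says that the copies of $y'$ are correct. Given both, the third says $\sum_tn_{t,z_t}=n^*$. Thus the first player can force the last move exactly when $\neg\Phi(y,y')$ holds. ∎

### 4.3 Proof of Theorem 4.1

Let $u=1+b(X)+W$. By (3), a set $S$ is $m$-legal exactly when $b(S)+H_m(h)\in\mathcal L_m$. Here $\mathcal L_m\subseteq\{0,\dots,u-1\}$ is a union of at most $T+1$ intervals and does not depend on $h$.

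Add the following switches to $X$:

- a $(4K_1,u,\mathcal L_2)$-tester $R_2$;
- a $(0,u',\{0\le e<u':e\bmod u\notin\mathcal L_3\})$-tester $R_3$, where $u'=(|R_2|+1)u$;
- a $(K_1,\,u'-1)$-latch $L_1$, where $K_1=u'+b(R_3)$;
- a $(K_2,\,4K_1+u-1)$-latch $L_2$, where $K_2=8K_1$;
- a $(K,\,3K_2+W)$-latch $L_3$, where $K=8K_2$.

Only the thresholds of $R_2$ depend on $K_1$, so the definition is not circular. Give every switch of $X$ the threshold $3K_2+W$. Set $\chi_3=K_1$ and $\chi_2=K$.

The system has polynomial size. For each latch, its first parameter exceeds $W$ plus the weight of $X$ and all switches listed before it, so Lemma 4.2 applies. Fix a run, and let $S\subseteq X$ and $Q\subseteq R_2$.

*Step 1: testing 3-legality.* On all subsets of $X\cup R_2\cup R_3$ we have $D<K_1$, for every $h$. So in these states $H=H_3$, and all switches present from $X\cup R_2$ fire.

Apply Lemma 4.3 to $R_3$ with $e=b(S)+u|Q|+H_3(h)$, and then apply Lemma 4.2 to $L_1$. At $S\cup Q\cup R_3\cup L_1$, the switches in $R_3\cup L_1$ contribute $4K_1$ if $S$ is 3-legal, and $3K_1$ otherwise.

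*Step 2: testing legality.* At the sets $S\cup Q\cup R_3\cup L_1$ we have $3K_1\le D<K_2$, for every $h$. So $H=H_2$ there, and all of $S$ fires.

If $S$ is 3-legal, Lemma 4.3 applies to $R_2$ with $e=b(S)+H_2(h)$. If it is not, then $D<4K_1$. Hence $D(S\cup R_2\cup R_3\cup L_1)$ is at least $4K_1+u$ for legal $S$, and at most $4K_1+u-1$ otherwise.

Put $G=R_2\cup R_3\cup L_1\cup L_2$. By Lemma 4.2, at $S\cup G$ the set $G$ contributes $3K_2$ if $S$ is legal, and $4K_2$ otherwise.

*Step 3: playing the game.* We claim that $D(S\cup G)\le3K_2+W$ if $S$ is legal and lost for the player to move, and that $D(S\cup G)\ge3K_2+W+1$ otherwise.

Use induction on $|S|$. By the induction hypothesis, $j\in S$ fires if deleting $j$ is a winning move, and is silent otherwise. The claim follows because $K_2$ and all weights in $X$ exceed $W$.

*Step 4: the output.* By Lemma 4.4, $D(X\cup G)$ is at most $3K_2+W$ if $\Phi(y,y')$ is true, and at least $3K_2+W+1$ otherwise. Lemma 4.2, applied to $L_3$, gives the theorem. ∎

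## 5 Budget-Constrained Buyers

Fix any linear objective.

**Theorem 5.1.** *For every language in EXP, a polynomial-time reduction maps a string to a budget instance with at most five values per buyer, a buyer $i$, a profile $\mathbf v$ and a rational $q>0$. Every optimal auction has $x_i(\mathbf v)=q$ if the string is in the language, and $x_i(\mathbf v)=0$ otherwise. Conversely, an optimal auction for any budget instance can be computed in exponential time.*

**Theorem 5.2.** *For every language in PSPACE, a polynomial-time reduction maps a string to a budget instance with at most three values per buyer, a buyer $i$, a profile $\mathbf v$ and a rational $\varepsilon>0$. Every $\varepsilon$-optimal auction has $x_i(\mathbf v)\ge0.9$ if the string is in the language, and $x_i(\mathbf v)\le0.1$ otherwise.*

In this section we regard the item as $Z$ divisible units and quote values and prices per unit. Dividing quantities by $Z$ and multiplying values by $Z$ restores the model of Section 2.

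### 5.1 Three Kinds of Buyers

Every outcome in a budget-feasible menu is acceptable to all types, so the usual incentive constraints apply. They say that allocation is nondecreasing, and that each increment is sold at a unit price between the two adjacent values. The lowest type pays a unit price between zero and her value. The budget bounds the sum of these payments.

Consequently, the menus are exactly the sums of two parts:

- a *gift*, which is a free quantity given to all types;
- a convex combination of the empty menu and *extreme offers*.

An extreme offer sells quantity $B/t$ for payment $B$ to some type and all higher types. Here $t$ is that type's value or the next lower value in the support. In particular, Lemma 2.1 applies.

When $a=1$, some buyers below have an auxiliary lowest type $\bot$, which makes gifts unprofitable. All other types are *regular*.

**Lemma 5.3.** *Let $0<\eta\le1/20$ and $0<\delta\le1/100$. The following buyers can be constructed in polynomial time.*

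**(a) The floor buyer** *has one type. At a price below 1, she has no best menu with quantity at most $Z$. At price 1, every quantity in $[0,Z]$ occurs in a best menu. At higher prices, best menus give her nothing.*

*In (b) and (c), assume that all prices on the line are at least 1. Best menus then give nothing to $\bot$.*

**(b) A filler** *of size $s>0$ and price $\psi\in(1,1+\eta)$ has one regular type. Let $\mu$ be the price at that type. Best menus give her at most $s$. They give exactly $s$ if $\mu\le\psi-\eta^2$, and at most $\delta$ if $\mu\ge\psi+\eta^2$.*

**(c) A ladder** *has a weight $b\ge1$ and switching prices $\pi_1<\dots<\pi_k$ in $[1,1+\eta]$, where $k\le3$. Her regular types are $0,\dots,k$. For $0\le m\le k$, her* mode $m$ *is an extreme offer that sells*

$$\beta_m=b+(1-m)\delta$$

*to the types $l\ge m$. Best menus give no type more than $b+\delta$.*

*If the prices $\mu_l$ at her regular types are at most $1+\eta$, her best menus are exactly the mixtures of the most profitable modes. The profit of mode $m-1$ minus that of mode $m$ is a fixed positive multiple of*

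$$\Delta_m=\pi_m-\mathbb E[\mu_l\mid l\ge m]-\lambda_m(\mu_{m-1}-1),\qquad 0<\lambda_m\le3\eta.\tag{4}$$

*Proof.* **(a)** Use value $t=1/(a+\max\{\rho,0\})$ and budget $2Zt$. The best payoff per unit is 1, and it is attainable up to quantity $2Z$.

**(b)** For revenue, use the single value $\psi$ and budget $\psi s$.

For $a=1$, use equally likely values $B/s$ and $\psi$, where $(1+|\rho|)B<\min\{\delta,\eta^2s\}$. The lower value is $\bot$. A gift or an offer that includes $\bot$ yields payoff less than 1 per unit, so it has negative profit.

The two remaining offers sell $x=s$ or $x=B/\psi<\min\{s,\delta\}$. Their profit is $\frac12\big((\psi-\mu)x+\rho B\big)$. If $\mu\le\psi-\eta^2$, the first is profitable and beats the second. If $\mu\ge\psi+\eta^2$, the first has negative profit.

**(c)** We first choose the values $t_l$.

- For revenue, let $B=\beta_0(1+1/\eta)$ and $t_m=B/\beta_m$.
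- For $a=1$, let $B=\eta\beta_k/(4(1+|\rho|))$. Let $t_{m-1}=B/\beta_m$ for $0\le m\le k$, and let $t_k=1+2\eta$. Type $-1$ is $\bot$ and has probability $1/2$.

Let $f_l$ be the probability of type $l$. Put $q_m=\sum_{l\ge m}f_l$ and $\lambda_m=f_{m-1}\beta_{m-1}/(\delta q_m)$. The profit of mode $m-1$ minus that of mode $m$ is

$$f_{m-1}\big(\beta_{m-1}(at_{m-1}-\mu_{m-1})+\rho B\big)+\delta q_m\,\mathbb E[at_l-\mu_l\mid l\ge m].$$

This equals $\delta q_m\Delta_m$ provided that

$$\lambda_m\big(at_{m-1}+\rho B/\beta_{m-1}-1\big)+a\,\mathbb E[t_l\mid l\ge m]=\pi_m.\tag{5}$$

We solve (5) for $m=k,k-1,\dots,1$. Each step fixes the ratio $f_{m-1}/q_m$, and the conditional expectation in (5) involves only ratios already fixed. We then normalize the probabilities.

For revenue, (5) gives $\lambda_m=\pi_m/(t_{m-1}-1)\in(0,3\eta]$. Every mode has positive profit, and gifts have negative profit. Every other extreme offer collects the same payment as a mode but uses $\delta$ more supply, so it is worse.

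For $a=1$, we maintain the bound

$$\mathbb E[t_l\mid l\ge m]\ge1+3\eta/2,\tag{6}$$

which holds for $m=k$. Given (6), equation (5) expresses $\lambda_m$ as a number in $[\eta/2,2\eta]$ divided by a number that is at least $1-\eta/4$. So $\lambda_m\in(0,3\eta]$ and $f_{m-1}/q_m\le4\eta\delta$. Hence, conditional on $l\ge m-1$, type $k$ has probability at least $1-12\eta\delta$. This gives (6) for $m-1$.

Gifts and offers that include $\bot$ again have negative profit. If the regular prices are at most $1+\eta$, then (6) gives $\mathbb E[t_l-\mu_l\mid l\ge m]\ge\eta/2$. Since $|\rho|t_{m-1}\le\eta/4$, mode $m$ has positive profit. It also beats the other extreme offer to the same types, which has the same payment and a smaller quantity.

Finally, no extreme offer sells more than $\beta_0=b+\delta$. ∎

The proof gives uniform margins in (c). Throughout the stated price range, the empty menu and each offer that is not a mode fall short of some mode by at least a positive rational computable in polynomial time. Gifts lose at least such an amount per unit.

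### 5.2 Simulating a Switch System

Take a system from Theorem 4.1, possibly with one extra switch of threshold $3K$. List its distinct thresholds and cutoffs as $c_1<\dots<c_J$. Set

$$Z=1+b(N)+W,\qquad\eta=\frac1{10(J+2)},\qquad\delta=\frac1{100(|N|+d+J+1)},$$

$$\psi_j=1+10(J+1-j)\eta^2,\qquad\pi(c_j)=\psi_j+5\eta^2,\qquad\mu^*=1+5\eta^2.$$

The instance has the following buyers.

- The floor buyer.
- Fillers $F_0,\dots,F_J$, with prices $\psi_0>\dots>\psi_J$. The sizes of $F_0,\dots,F_j$ sum to $A_j$, where
$$A_{j-1}=c_j+\tfrac32\quad(1\le j\le J),\qquad A_J=4K+1-\big(|N|-\tfrac32\big)\delta.$$
- For each switch $j$, a ladder with $k=1$, weight $b_j$ and switching price $\pi(\theta_j)$.
- For each host $i$, a ladder with $k=k_i$ and weight $w_i$. Her switching prices are the first $k_i$ of $\mu^*,\pi(\chi_2),\pi(\chi_3)$.

A profile is *regular* if all its types are. Regular profiles correspond to states $(S,h)$, where $S$ is the set of switches of type 0 and $h$ lists the hosts' types.

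Say that a price $\mu\ge1$ *clears* $r$ if, at that price, the floor buyer and the fillers' regular types have best quantities summing to $r$. Their aggregate demand is interval-valued and has a closed graph. It reaches $Z$ at price 1 and vanishes at large prices. So every $r\in[0,Z]$ has a clearing price.

Put $A_{-1}=0$. Lemma 5.3 gives three facts.

- **(C1)** If $\mu$ clears $r<A_j$, then $\mu>\psi_j-\eta^2$. Otherwise $F_0,\dots,F_j$ alone would take $A_j$.
- **(C2)** If $\mu$ clears $r\ge A_{j-1}+\frac14$, then $\mu<\psi_j+\eta^2$. Otherwise demand would be at most $A_{j-1}+(J+1)\delta$.
- **(C3)** Price $\mu^*$ clears $A_J$ and nothing else. Price 1 clears every $r\in[A_J,Z]$.

**Lemma 5.4.** *In an optimal auction, each ladder's menu through a regular profile is a mixture of modes. At such a profile, let $s_j$ be the weight that ladder $j$ puts on modes excluding her current type. Let $H=\sum_iw_is_i$, summed over the hosts. These numbers form a run. Moreover, the prices of Lemma 2.1 satisfy, for each threshold or cutoff $c$,*

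$$D\le c\ \Rightarrow\ \mu>\pi(c)+4\eta^2,\qquad D\ge c+1\ \Rightarrow\ \mu<\pi(c)-4\eta^2.\tag{7}$$

*Proof.* The floor buyer forces $\mu\ge1$ at every profile, so supply is always exhausted. At a regular profile, $\mu$ therefore clears the amount $r$ that the ladders leave.

Each ladder takes at most her weight plus $\delta$, so $r\ge1/4$. By (C2), $\mu<\psi_0+\eta^2<1+\eta$. Hence ladders use mixtures of modes.

A ladder of weight $b$ then receives within $2\delta$ of $b(1-s_j)$. It follows that $|r-(1+D)|\le1/8$. Now (C1) and (C2) give (7).

The quantity $\lambda_m(\mu_{m-1}-1)$ in (4) lies in $[0,3\eta^2]$. For a switch $j\in S$, her type-1 profile is $(S-j,h)$. If $D(S-j,h)\le\theta_j$, then $\Delta_1<-\eta^2$, so she uses mode 1 and fires. If $D(S-j,h)\ge\theta_j+1$, then $\Delta_1>\eta^2$, so she uses mode 0 and is silent. This proves (R1).

Under the first hypothesis of (R2), all $\Delta_m$ of a host are negative, so she uses mode $k_i$. This gives $H=H_3$. Under the second, $\Delta_1$ and $\Delta_2$ are negative, and $\Delta_3$ is positive if it exists. So she uses mode 2, which gives $H=H_2$. ∎

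*Proof of Theorem 5.2.* Deciding a closed quantified Boolean formula $\Phi$ is PSPACE-complete [19]. Apply Theorem 4.1 with no hosts, obtaining a switch set $N_0$. Add a switch $o$ with threshold $3K$ and weight $100(1+b(N_0))$, and build the instance above.

On subsets of $N_0$, the run induced by an optimal auction is a run of the original system. So $D(N_0)=4K$ if $\Phi$ is true, and $D(N_0)=3K$ otherwise.

Let $\mathbf v$ be the regular profile at which all switches have type 0. By (7), the unique best menu for $o$ on her line through $\mathbf v$ is mode 0 if $\Phi$ is true, and mode 1 otherwise. At $\mathbf v$, mode 0 gives her at least $0.99Z$ and mode 1 gives her nothing.

By the uniform margins and the bound $|\Delta_1|\ge\eta^2$, we can compute $\xi>0$ with two properties. The empty menu and every other extreme offer have regret at least $\xi$. Gifts lose at least $\xi$ per unit.

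Put $\varepsilon=\xi\Pr[\mathbf v_{-o}]/100$. By (2), an $\varepsilon$-optimal auction has regret at most $\xi/100$ on this line. It therefore puts weight at least $0.99$ on the best mode and makes a gift of at most $0.01$ units. Her winning probability at $\mathbf v$ is then at least $0.9$ if $\Phi$ is true, and at most $0.1$ otherwise. ∎

### 5.3 Exponential Time as a Packing of Lines

Let $\Gamma=\{1,2,3\}\times\{1,2\}^{d-1}$. A *grid line* is obtained by fixing all coordinates but one. Given a set $\Lambda\subseteq\Gamma$ of *live* points, call a grid line live if it is contained in $\Lambda$. A *perfect packing* assigns nonnegative weights to the live lines so that the lines through each live point have total weight 1.

**Lemma 5.5.** *For every language in EXP, one can map a string in polynomial time to a dimension $d$, a circuit deciding a set $\Lambda\subseteq\Gamma$, and a live line $\ell^*$ in the first direction. The set $\Lambda$ has exactly one perfect packing. It gives $\ell^*$ weight 1 if the string is in the language, and weight 0 otherwise.*

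*Proof.* The tableau of an exponential-time machine is an acyclic Boolean circuit [19, Ch. 20]. Its gates have names of polynomial length, and the type and neighbors of a gate are computable in polynomial time. Build it from constants, NAND gates, two-way copy gates and sinks, so that each gate meets at most three wires.

*Coloring the wires.* At each gate, label the incident wires with distinct colors from $\{1,2,3\}$. Insert two identity gates into each wire. The two outer segments keep the colors assigned at their ends. The middle segment takes the least color different from both. The wires at every gate now have distinct colors.

*A system of equations.* Introduce a nonnegative variable for each gate and each assignment to its wires that is consistent with that gate. For a wire of color $c$ from $P$ to $Q$, and each $\beta\in\{0,1\}$, impose the following equation of color $c$:

$$\sum(\text{variables of }P\text{ giving the wire }\beta)+\sum(\text{variables of }Q\text{ giving it }1-\beta)=1.$$

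For each color absent at a gate, impose an equation of that color saying that the gate's variables sum to 1. Each variable occurs in exactly one equation of each color. Each equation has at most eight variables.

The indicator of the true computation solves this system. It is the only solution, by induction along the circuit. A constant gate has one variable and an absent color, so its variable equals 1. At any other gate, the equations of its input wires put total mass 1 on the correct inputs and none elsewhere. These inputs determine the assignment.

In particular, the variable that gives the output sink the value 1 indicates acceptance.

*Embedding the system.* Name variables and equations by $r$-bit strings. Encode each name as an $r$-element set, using two possible elements per bit. Use disjoint blocks of elements for variables and for equations. Add 24 *tags* $(c,p)$, for colors $c$ and positions $p\le8$.

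With $d-1=4r+24$, a point of $\Gamma$ consists of a layer $c\in\{1,2,3\}$ and a subset of these elements, which we call its *address*.

Suppose the variable with code $V$ is the $p$-th variable of an equation with color $c$ and code $E$. In layer $c$, make the following path live:

1. Start at $V$ and add the tag $(c,p)$.
2. Add the elements of $E$ in order.
3. Delete the elements of $V$ in order.
4. Delete the tag, ending at $E$.

The path has $2r+2$ edges. No points outside these paths are live.

Every interior address contains a tag and a complete code, which together identify its path. So membership in $\Lambda$ is decidable in polynomial time, and paths meet only at their endpoints.

We check that there are no other edges. Suppose two live addresses in one layer differ by one element. If the smaller has no tag, it is a code, and the larger is that code with a tag. This is a path edge.

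If the smaller has a tag, the larger contains the same tag and complete code, so both lie on one path. Addresses strictly before the path's largest address are incomparable with those strictly after it. So the two addresses are consecutive.

Thus the live lines in the binary directions are exactly the path edges. The live lines in the first direction correspond to variables, because only variable codes are live in all three layers.

Suppose a perfect packing gives a variable's line weight $\xi$. Along each of its three paths, the edge weights must be $1-\xi,\xi,\dots,1-\xi,\xi$. The condition at an equation's point is then exactly that equation. So perfect packings correspond bijectively to solutions of the system. Take $\ell^*$ to be the line of the acceptance variable. ∎

### 5.4 Proof of Theorem 5.1

The upper bound follows by solving the linear program of exponential size.

For hardness, take $\Lambda$ and $\ell^*$ from Lemma 5.5, and use hosts of heights $3,2,\dots,2$. Let $\Phi(y,y')$ state that $(\max\{h_i,1\})_i\in\Lambda$, using existential variables for the gates of the membership circuit. Apply Theorem 4.1 and the construction of Section 5.2.

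Fix an optimal auction $\mathsf A$. Consider the regular profiles with $S=N$, and identify each with its host vector $h$. By Lemma 5.4 and Theorem 4.1, the switches together receive exactly

$$\begin{cases}b(N)-4K+(|N|-2)\delta&\text{if }\Phi\text{ holds at }h,\\ b(N)-3K+(|N|-1)\delta&\text{otherwise.}\end{cases}\tag{8}$$

A grid line in direction $i$ has an *extension point*, obtained by setting $h_i=0$. Distinct grid lines have distinct extension points.

**A comparison auction.** Let $(\xi_\ell)$ be the perfect packing, with $\xi_\ell=0$ on lines that are not live. On each grid line $\ell$, replace the corresponding host's menu by the mixture with weight $\xi_\ell/2$ on mode 0 and the rest on mode 1. Leave all other ladder menus unchanged.

Let $r(h)$ be the supply that the ladders now leave. By (8):

- At a live point of $\Gamma$, the hosts receive $W+\delta/2$, so $r=A_J$.
- At any other point of $\Gamma$, we have $|r-(3K+1)|\le1/8$, so $r<A_J$.
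- At every extension point, $r\ge3K+7/8$.
- At the extension point of a live line in direction $i$, host $i$ receives at most $(w_i+\delta)/2$. So $r\ge4K+7/8+w_i/2>A_J$.

Choose a price $\mu'(h)$ that clears $r(h)$ at each of these points. By (C3), we may take $\mu'=\mu^*$ at live points, and $\mu'=1$ at the extension points of live lines. Put $\mu'=1$ at profiles that contain $\bot$.

At all points of $\Gamma$ and all extension points, replace the menus of the fillers and the floor buyer by best menus at $\mu'$ that use up $r(h)$. Type $\bot$ receives nothing before or after any replacement. So the result is a feasible auction $\mathsf A'$ that exhausts supply.

**All replaced menus are best at $\mu'$.** Only the hosts need checking. At each of the points above,

$$r\ge3K+\tfrac78\ge A_{J-1}+\tfrac14,$$

because $c_J\le2K$. So (C2) gives $\mu'<\psi_J+\eta^2\le\pi(\chi_2)-4\eta^2$. Hence $\Delta_m>0$ for $m\ge2$.

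At points of $\Gamma\setminus\Lambda$, (C1) gives $\mu'>\psi_J-\eta^2>\mu^*$. By (4), $\Delta_1=0$ on live lines and $\Delta_1<0$ on all other grid lines.

Thus the best menus on a live line are the mixtures of modes 0 and 1. On any other grid line, mode 1 is the only best menu.

**Reading the computation.** Both auctions exhaust supply at every profile. So the payoff of $\mathsf A'$ minus that of $\mathsf A$ equals the difference of their total expected profits at $\mu'$. This is a sum, with positive weights, of the regrets at $\mu'$ of those menus of $\mathsf A$ that we replaced. Since $\mathsf A$ is optimal, all these regrets vanish.

Therefore $\mathsf A$ uses only modes 0 and 1 on grid lines, and it uses mode 0 only on live lines. By (C3), its fillers and floor buyer receive exactly $A_J$ at each live point. By (8), its hosts receive exactly $W+\delta/2$ there.

It follows that twice the weights that $\mathsf A$ puts on mode 0 form a perfect packing. By uniqueness, this packing is $(\xi_\ell)$. At the extension point of $\ell^*$, host 1 therefore wins with probability

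$$\xi_{\ell^*}\cdot\frac{w_1+\delta}{2Z}.$$

This proves the theorem with $q=(w_1+\delta)/(2Z)$. ∎

## 6 RoI-Constrained Buyers

Write $\alpha=1-1/\gamma$. The RoI constraint says that utility is at least $\alpha vx$.

**Lemma 6.1** (cf. [15]). *Every truthful, IR menu has nondecreasing allocation. For values $t_1<\dots<t_k$, its utilities satisfy*

$$U_l\ge\alpha t_lx_l,\qquad U_l\ge U_{l-1}+(t_l-t_{l-1})x_{l-1}.\tag{9}$$

*Conversely, a nonnegative, nondecreasing allocation with the least utilities satisfying (9) is a truthful, IR menu with nonnegative payments.*

*Proof.* A higher type can afford any lower type's outcome, which gives (9). Suppose $v<w$ and $x(w)<x(v)$. Since $w$ does not imitate $v$,

$$p(w)\le p(v)-w\big(x(v)-x(w)\big)\le v\,x(w)/\gamma.$$

So $v$ can afford the outcome of $w$. By the first inequality she strictly prefers it, a contradiction.

For the converse, put $x_0=p_0=0$. The least utilities correspond to the payments

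$$p_l=\min\{t_lx_l/\gamma,\ p_{l-1}+t_l(x_l-x_{l-1})\}\ge0.$$

Monotonicity and (9) rule out downward deviations. Consider an upward deviation from $l$ to $l'$. If the second term attains the minimum at all indices in $(l,l']$, the extra quantity costs at least $t_l$ per unit.

Otherwise, let $j$ be the last such index at which the first term is strictly smaller. Then $x_j>0$ and $p_{l'}\ge t_jx_{l'}/\gamma>t_lx_{l'}/\gamma$. So the deviation is unaffordable. ∎

Revenue-optimal auctions are therefore the optimal solutions of the linear program whose menus are defined by monotonicity and (9). We apply Lemma 2.1 to that program.

### 6.1 Revenue

**Theorem 6.2.** *For every language in PSPACE, a polynomial-time reduction maps a string to an RoI instance with at most four values per buyer, a buyer $i$, a profile $\mathbf v$ and a rational $q>0$. Every revenue-optimal auction has $x_i(\mathbf v)\ge0.9q$ if the string is in the language, and $x_i(\mathbf v)\le0.1q$ otherwise.*

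*Proof.* Given a closed formula $\Phi$, apply Theorem 4.1 to $\neg\Phi$ with no hosts. Add a switch $o$ of weight 1 and threshold $3K$. At the full set $N$, switch $o$ fires if $\Phi$ is true and is silent otherwise.

Let $c_1<\dots<c_J$ be the thresholds. Put $Z=24\,b(N)^2$, and $\psi_j=1+j/(2J)$ for $0\le j\le J$. In this proof the supply is 1.

**The buyers.** We specify each RoI target through $\alpha$.

- The floor buyer has value 2 and $\alpha=1/2$.
- For $1\le j\le J$, filler $F_j$ has $\alpha$ equal to her *size*, and one regular value $\psi_j/(1-\alpha)$. The sizes of $F_j,\dots,F_J$ sum to $1-(c_j+\frac12)/Z$.
- A switch of weight $b$ and threshold $c_j$ has $\alpha=b/Z$. Put $\pi=(\psi_{j-1}+\psi_j)/2$. Her regular types $1,2,3$ have values $\frac{1+\pi}{1-\alpha},V,2V$, with probabilities proportional to $V,\frac1{1-\alpha},1$.

Each filler and switch also has a *top* value $Y$, with probability $1/2$. We choose $V$ large and then $Y$ much larger. Below, $o(1)$ denotes an error of at most $1/V+V/Y$ times a factor of polynomial bit length. Thus polynomially many bits suffice for $V$ and $Y$.

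Fix an optimal auction and its prices. The floor buyer's maximum profit is finite, so $\mu\ge1$ everywhere and supply is exhausted. She is served only at price 1.

**The top value imposes a cap.** Wherever buyer $i$ has value $Y$, the price is at least $(1-\alpha_i)Y$. Otherwise, selling only to that type would give unbounded profit. This price exceeds all regular values.

On a line of such profiles, another buyer's best menu gives her regular types nothing. Indeed, deleting their allocations removes a loss and does not raise her top type's utility. Hence a buyer who is the only one with value $Y$ receives the whole item.

Now consider a filler's or switch's line through a regular profile, and let $k$ be her highest regular type. Her top type receives the item and has utility $\max\{\alpha Y,\ Yx_k-p_k\}$.

Suppose $Yx_k-p_k>\alpha Y$. Scale the regular outcomes by $1-\xi$, for small $\xi>0$. This gains at least $\xi\alpha Y/2$ from the top type and loses at most $\xi t_k/2$, a contradiction for large $Y$. So $x_k\le\alpha+o(1)$, and the top type's utility is $\alpha Y$.

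Every regular menu with allocations at most $\alpha$ can be completed with the same top outcome. So the regular part of her menu is at least as profitable as every such menu.

In particular, $F_j$ receives at most her size plus $o(1)$. She receives at least her size if $\mu<\psi_j$, and nothing if $\mu>\psi_j$. The switches together receive less than $1/2$. Some filler or the floor buyer is therefore served, which gives $\mu\le3/2$ at all regular profiles.

**The behavior of a switch.** Let $\mu_1$ be the price at her type 1. Put

$$\zeta=1+\pi-\mu_1\in[\tfrac12,\tfrac32],\qquad f=\frac1{1-\alpha},\qquad u=\max\{\alpha x_2,x_1\},\qquad e=x_1-\alpha x_2.$$

By (9), the profit from her regular types is a fixed positive multiple of $P+o(1)$, where

$$\begin{aligned}P&=\zeta x_1+f(x_2-u)+2x_3-\max\{2\alpha x_3,\ u+x_2\}\\&=2x_3-(2\alpha x_3-u-x_2)^++\alpha(\zeta-1)x_2-\big((1+f)e^+-\zeta e\big)\\&\le2\alpha+\alpha(\zeta-1)x_2-|e|/2+o(1).\end{aligned}$$

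For $s\in\{2\alpha^2,\alpha\}$, the allocation $(\alpha s,s,\alpha)$ has $P=2\alpha+\alpha(\zeta-1)s$. Comparing with these two menus gives, for both values of $s$,

$$\alpha(\zeta-1)(x_2-s)\ge|e|/2-o(1).$$

Therefore $|e|\le\alpha^2+o(1)$, and so $x_1\le3\alpha^2$. We define $s_j$ for this switch in three cases.

- If $\mu_1\le\pi-1/(4J)$, then $x_2\ge\alpha-o(1)$. Set $s_j=1$.
- If $\mu_1\ge\pi+1/(4J)$, then $x_2\le3\alpha^2$. Set $s_j=0$.
- Otherwise, set $s_j=\min\{1,x_2/\alpha\}$.

In every case, $|x_2-\alpha s_j|\le3\alpha^2$.

**The run.** Identify $S\subseteq N$ with the regular profile at which the switches in $S$ have type 2 and the others have type 1. The switches' total allocation differs from $D(S)/Z$ by at most $3b(N)^2/Z^2=1/(8Z)$.

If $D(S)\le c_j$, the remaining supply exceeds what $F_j,\dots,F_J$ can take. A cheaper filler or the floor buyer is served, so $\mu\le\psi_{j-1}$. If $D(S)\ge c_j+1$, one of $F_j,\dots,F_J$ receives less than her size, so $\mu\ge\psi_j$.

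Applying this at each switch's type-1 profile gives (R1). So the numbers $s_j$ form a run. At the profile $N$, buyer $o$ receives at least $0.9/Z$ if $\Phi$ is true, and at most $0.1/Z$ otherwise. ∎

### 6.2 Consumer-Aligned Objectives

We now use continuous priors, as in [2]. Each $F_i$ has a positive density $f_i$ on $[0,\bar v_i]$. The seller's payoff from a buyer is $\omega(v)x-\kappa p$, where $\omega$ is nondecreasing and $\kappa\ge0$. Define

$$\phi_i(v)=\omega(v)-\frac{\kappa}{\gamma_i}\Big(v-\frac{1-F_i(v)}{f_i(v)}\Big),$$

and let $\bar\phi_i$ be its ironing.

We use the standard ironing lemma [17, 13]. The function $\bar\phi_i$ is nondecreasing, and $\mathbb E[\phi_ix]\le\mathbb E[\bar\phi_ix]$ for every nondecreasing allocation rule $x$. Equality holds if $x$ depends on $v$ only through $\bar\phi_i(v)$.

Let $\mathbf x^*$ award the item to the highest positive $\bar\phi_i(v_i)$, breaking ties by a fixed order. Let $\tau_i(\mathbf v_{-i})$ be buyer $i$'s winning threshold under $\mathbf x^*$, which is infinite if she never wins. For $\delta>0$, the auction $\mathsf A_\delta$ gives her the item when $v_i\ge\tau_i+\delta$, and then charges $(\tau_i+\delta)/\gamma_i$.

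**Theorem 6.3.** *Each $\mathsf A_\delta$ is feasible, DSIC and ex-post IR. As $\delta\to0$, its payoff tends to*

$$\mathbb E\big[\max\{0,\bar\phi_1(v_1),\dots,\bar\phi_n(v_n)\}\big].\tag{10}$$

*No randomized DSIC, ex-post IR auction has payoff above (10).*

*Proof.* Fix a truthful, IR menu. Its allocation is nondecreasing by Lemma 6.1. Take a grid $0=z_0<\dots<z_r=v$, and put

$$Q_j=\sum_{l=1}^jz_{l-1}\big(x(z_l)-x(z_{l-1})\big).$$

We show by induction that $\gamma p(z_j)\ge Q_j$. This is clear for $j=0$.

If $z_{j-1}$ cannot afford the outcome of $z_j$, then $\gamma p(z_j)>z_{j-1}x(z_j)\ge Q_j$. If she can, truthfulness gives $p(z_j)-p(z_{j-1})\ge Q_j-Q_{j-1}\ge0$, which suffices because $\gamma\ge1$.

Refining the grid gives

$$\gamma\,p(v)\ge v\,x(v)-\int_0^vx(z)\,dz.\tag{11}$$

Taking expectations in (11) bounds the payoff by $\mathbb E\sum_i\phi_ix_i$. This is at most $\mathbb E\sum_i\bar\phi_ix_i$, and hence at most (10).

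In $\mathsf A_\delta$, every winner also wins under $\mathbf x^*$, so the auction is feasible. The winning outcome is affordable exactly to the types that receive it, and it gives them nonnegative utility. So the auction is DSIC and IR.

It also satisfies (11) with equality. Its allocation converges to $\mathbf x^*$ almost everywhere. By dominated convergence, its payoff tends to $\mathbb E\sum_i\phi_ix_i^*$. By the equality case of the ironing lemma, this is (10). ∎

## 7 Conclusion and Future Research Directions

Myerson's auction survives uncapped monotone constraints [2]. With public budgets it has no efficiently computable dominant-strategy counterpart, for any linear objective. RoI constraints lie between these cases: virtual values handle consumer surplus, while revenue is PSPACE-hard.

Several questions remain open.

- Is RoI-constrained revenue maximization EXP-complete, and are positive combinations of revenue and welfare also hard?
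- Does hardness persist for identically distributed buyers with a common budget, or when only the realized winner may be charged, as in [5]?
- Can an $\varepsilon$-optimal DSIC auction with budgets be evaluated in time polynomial in the input size and $1/\varepsilon$? The problem is a packing linear program, so parallel methods such as [11] are a natural starting point.
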